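# Straightening Planar Drawings with Prescribed Crossing Points on a Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a planar drawing of a graph with curved edges, and let $Y$ be a line such that every edge lies on $Y$, avoids it, ends on it, or crosses it once. We show that $\Gamma$ can be turned into a straight-line drawing by a homeomorphism of the plane that fixes $Y$ pointwise. Thus both the vertices on $Y$ and the points where edges cross $Y$ can be prescribed exactly. Dujmović, Frati, Gonçalves, Morin and Rote proved this up to an arbitrarily small error in the crossing points and asked whether the error can be removed. A triangular outer face can be prescribed as well, whereas a convex quadrilateral cannot. As a consequence, the vertices and edges met by $Y$ can be made to pass through arbitrary points of the plane.

## 1 Introduction

A line through a planar straight-line drawing contains some vertices and crosses some edges. This raises two questions: *which* sequences of vertices and edges can a line meet, and *where* on the line can it meet them?

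The first question has a topological answer. Da Lozzo et al. [2] show that a set of vertices of a plane graph can be drawn on a line if and only if it lies on a curve that meets the edges as a line would. Mchedlidze, Radermacher and Rutter [9] straighten the graph together with the curve, and they allow a convex outer face to be prescribed. These results control the order of the intersections, but not their positions.

The second question goes back to Ravsky and Verbitsky [10], who asked whether every collinear set of vertices is *free*. This means that its vertices can be moved to arbitrary positions on the line, as long as their order is kept. Dujmović et al. [3] prove that this is the case. Their Theorem 7 also places every crossing point of an edge within an arbitrarily small distance $\varepsilon$ of a prescribed position. They obtain exact crossing points for a restricted class of graphs, which includes the quadrangulations all of whose edges cross the line. Whether exact crossing points are always possible is one of the two open problems with which they conclude [3, Section 5]. In this paper we show that they are.

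More formally, let $Y$ be the $y$-axis. A planar drawing, whose edges are Jordan arcs, is *proper* if every edge is of one of the following kinds:

1. it is disjoint from $Y$;
2. it is contained in $Y$;
3. it meets $Y$ only in one of its endpoints;
4. it joins the two sides of $Y$ and meets $Y$ in exactly one point.

A *straightening* of a proper drawing $\Gamma$ is a straight-line drawing that is the image of $\Gamma$ under a homeomorphism of the plane that fixes $Y$ pointwise and preserves its two sides. The map $(x,y)\mapsto(x,h(y))$ keeps a drawing proper for every increasing homeomorphism $h$ of $\mathbb R$. Hence the question of Dujmović et al. amounts to asking whether every proper drawing has a straightening.

There is little room for such a statement. A line can cross $2n-4$ edges of an $n$-vertex graph, and each prescribed crossing point imposes an equation on the $2n$ coordinates.

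Free sets have applications to untangling, universal point subsets and simultaneous embedding; see the survey of Dujmović and Morin [5]. The same authors relate the size of free sets to the length of cycles in the dual graph [4].

*Contribution & Outline.* We fix notation in Section 2. In Section 3 we write the crossing conditions as linear equations and show that they are independent for every proper drawing. In Section 4 we use this to prove that every proper drawing has a straightening (Theorem 4.7). We then show that the prescribed points need not be collinear (Theorem 4.9). Table 1 compares our results with the earlier ones.

Our induction splits along separating triangles and contracts edges, as in [9] and [3]. The edge flips, and the treatment of the base case by a linear system and a continuous deformation, follow the plan of [3]. The new ingredient is the general independence statement of Section 3. It lets us cancel the error that arises when a contraction is undone, and it gives a short proof of the base case. It is proved by counting sign changes as in Cauchy's rigidity theorem [1], and it is a topological relative of the fact that pointed plane frameworks have no self-stress [11]. We do not use the results of [3].

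| vertices on $Y$ | crossing points | outer face | always possible |
|---|---|---|---|
| order | order | convex polygon | yes [9] |
| exact | within $\varepsilon$ | triangle | yes [3] |
| exact | exact | triangle | yes, Theorem 4.7 |
| exact | exact | convex quadrilateral | no, Proposition 4.8 |

*Table 1. What can be prescribed when a proper drawing is redrawn with straight edges.*

## 2 Preliminaries

All graphs are finite and simple, and all drawings are planar. We identify a point of $Y$ with its $y$-coordinate. A vertex is *left*, *right* or *aligned* according to whether it lies left of, right of, or on $Y$. An edge of the fourth kind above is a *crossing edge*. A crossing edge $e$ has a left endpoint $u_e$, a right endpoint $w_e$ and a *crossing point* $c_e\in Y$. An edge is *free* if its endpoints are both left or both right.

In a *triangulation* every face, including the outer one, is bounded by a 3-cycle. Vertices and edges are *outer* if they lie on the outer face and *inner* otherwise. A 3-cycle is *separating* if it has vertices both inside and outside. A 3-cycle, or a face bounded by it, is *crossed* if it has a left and a right vertex.

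We use the following theorem, stated here only for a triangular outer face.

**Theorem 2.1 (Mchedlidze, Radermacher, Rutter [9, Section 4.2]).** *Let $\Gamma$ be a proper drawing whose outer face is bounded by a crossed 3-cycle, and let $\Delta$ be a straightening of this cycle. Then there is a homeomorphism $\varphi$ of the plane that maps $Y$ onto itself, preserving its direction and its sides, such that $\varphi(\Gamma)$ is a straight-line drawing with outer triangle $\Delta$.*

An *instance* is a pair $(T,\Delta)$. Here $T$ is a proper drawing of a triangulation in which no edge lies on $Y$ and the outer face is crossed, and $\Delta$ is a straightening of the outer 3-cycle. The instance is *solvable* if $T$ has a straightening with outer triangle $\Delta$.

In an instance, no two aligned vertices are adjacent. So an uncrossed 3-cycle meets $Y$ in at most one point, and its interior lies on one side of $Y$. A crossed 3-cycle meets $Y$ in exactly two points, and its interior meets $Y$ in the open segment between them. We call the closure of this segment its *window*.

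The windows of the crossed inner faces tile the window of the outer cycle. They end at crossing points and aligned vertices. In particular, an aligned vertex lies on exactly two crossed inner faces if it is inner, and on exactly one if it is outer.

A *placement* for $(T,\Delta)$ assigns a point to every vertex such that

- the outer vertices are the corresponding corners of $\Delta$,
- every aligned vertex keeps its position and every other vertex keeps its side, and
- for every crossing edge $e$, the segment between $u_e$ and $w_e$ contains $c_e$.

A face is *correct* in a placement if its vertices span a non-degenerate triangle with the same orientation as in $T$.

**Lemma 2.2.** *In a placement every crossed face is correct. If all inner faces are correct, then the placement defines a straightening of $T$.*

*Proof.* The triangle spanned by a crossed face has vertices on both sides of $Y$. It meets $Y$ in the same two distinct points as the face does, so it is non-degenerate. A crossed 3-cycle, curved or straight, runs counterclockwise if and only if it passes from left to right at the lower end of its window. Hence the orientation is preserved.

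Suppose that all inner faces are correct. The induced piecewise linear map from the triangulated disk preserves the orientation of every triangle and maps the boundary homeomorphically to that of $\Delta$. By the standard degree argument it is injective, so we obtain a straight-line drawing with the embedding of $T$.

The line $Y$ cuts the two drawings into corresponding vertices, arcs and regions, and it meets them in the same points. We define a homeomorphism as the identity on $Y$, extend it to the arcs, and then extend it to the regions by the Schoenflies theorem. ∎

## 3 Crossing Points as Linear Equations

For a point $p=(x,y)$ with $x\neq0$, the *slope function* of $p$ is

$$\ell_p(t)=\frac{y-t}{x}.$$

Its value is the slope of the line through $p$ and $(0,t)$. The map $p\mapsto\ell_p$ is a diffeomorphism from $\mathbb R^2\setminus Y$ onto the set of non-constant affine functions, and $-1/x$ is the coefficient of $t$. If $u$ is left and $w$ is right, then the segment $uw$ contains $c\in Y$ if and only if

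$$\ell_u(c)=\ell_w(c).\tag{1}$$

This condition is linear in the slope functions. We now show that these conditions are independent.

Let $\lambda$ assign real weights to the crossing edges of a proper drawing. A vertex $v$ is *balanced* if

$$\sum_{e\ni v}\lambda_e=0\qquad\text{and}\qquad\sum_{e\ni v}\lambda_e c_e=0,$$

where the sums range over the crossing edges at $v$.

**Lemma 3.1.** *If at least two crossing edges of a proper drawing have non-zero weight, then at least three vertices are unbalanced.*

*Proof.* Keep only the edges of non-zero weight and their endpoints. Order the edges at a vertex $v$ by their crossing points, and let $k(v)$ be the number of sign changes of $\lambda$ in this linear order. If $k(v)\le1$, then there is an affine function $g$ with $\lambda_e\,g(c_e)>0$ for all edges $e$ at $v$, so $v$ is unbalanced. Thus a balanced vertex has $k(v)\ge2$, and in particular degree at least 3.

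A component that is a single edge has two unbalanced vertices. It therefore suffices to show that every component $H$ with $N\ge3$ vertices has three. Assume that $H$ has at most two. Then $H$ has a vertex of degree at least 3. We regard $H$ as a plane graph on its own; it is bipartite.

The parts of the edges between a vertex $v$ and $Y$ are disjoint arcs in one half-plane. So the cyclic order of the edges around $v$ is the order of their crossing points. We call the angle between the last and the first edge the *back angle* of $v$. We *mark* a back angle if its two edges have the same sign, and we mark any other angle if its two edges have different signs.

The back angle of $v$ is marked if and only if $k(v)$ is even. Hence every vertex has at least one marked angle, and a balanced vertex has at least three. The number of marks is therefore at least $3N-4$.

*Claim. A face of $H$ whose boundary walk has length $2j$ contains at most $3(j-1)$ marks.*

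We have $j\ge2$. For $j\ge3$ the claim follows from $2j\le3(j-1)$. So let $j=2$. Since $H$ is not a path, the face is bounded by a 4-cycle $C$. Let $c_1<c_2<c_3<c_4$ be the crossing points of $C$. In one half-plane $C$ joins $c_1$ to $c_2$ and $c_3$ to $c_4$. In the other it joins $c_1$ to $c_4$ and $c_2$ to $c_3$.

Each of these four arcs contains one vertex and encloses a region together with $Y$. The angle of the face at this vertex is the back angle if and only if it lies outside that region. The intervals $(c_1,c_2)$ and $(c_3,c_4)$ lie inside $C$, and $(c_2,c_3)$ lies outside. So, next to its arc, the enclosed region is outside $C$ for the arc from $c_2$ to $c_3$, and inside $C$ for the other three arcs. Consequently, the face has one back angle if it is the interior of $C$, and three if it is the exterior.

The number of sign changes along $C$ is even. Modulo 2, the number of marks in the face equals the number of sign changes plus the number of back angles. Hence it is odd, and thus at most 3. ◁

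By Euler's formula, the sum of $j-1$ over all faces of $H$ is $N-2$. So there are at most $3N-6$ marks, a contradiction. ∎

**Lemma 3.2.** *Consider the following equations, whose unknowns are affine functions $m_v$, one for each non-aligned vertex $v$:*

$$m_{u_e}(c_e)-m_{w_e}(c_e)=r_e.\tag{2}$$

(i) *For a proper drawing, the equations (2) for all crossing edges have a solution for any real numbers $r_e$.*

(ii) *For an instance, the equations (2) for all inner crossing edges have a solution, for any real numbers $r_e$, in which $m_v=0$ for every non-aligned outer vertex $v$.*

*Proof.* Otherwise some non-zero linear combination of the left-hand sides, with coefficients $\lambda_e$, vanishes identically. Substitute the functions $1$ and $t$ for one unknown $m_v$ and zero for all others. This shows that every vertex whose function is not fixed to zero is balanced. By Lemma 3.1, a non-zero weighting with at most two unbalanced vertices is supported on a single edge, and the endpoints of that edge are unbalanced. This proves (i).

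For (ii), only outer vertices can be unbalanced. Suppose first that one outer vertex is aligned. Then only the other two can be unbalanced, so the support is the outer edge between them. This is impossible, since the support consists of inner edges.

Otherwise one outer vertex $w$ is alone on its side. The two outer edges at $w$ have different crossing points, so we can give them weights that make $w$ balanced. Now only the other two outer vertices can be unbalanced. They lie on the same side, so no crossing edge joins them. This is again a contradiction. ∎

## 4 Straightening Proper Drawings

We first describe the reductions that we use. We then show that every instance is solvable, and finally treat arbitrary graphs and arbitrary points.

### 4.1 Proof Strategy

We argue by induction on the number of vertices and, for a fixed number of vertices, on the number of uncrossed inner faces. A separating triangle splits an instance into two smaller ones. A free edge between two uncrossed faces is contracted. If neither reduction applies and some inner face is uncrossed, we flip an edge so that one uncrossed face disappears. When all inner faces are crossed, the equations (1) determine the drawing.

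**Lemma 4.1.** *Let $(T,\Delta)$ be an instance with a separating triangle. If all instances with fewer vertices are solvable, then so is $(T,\Delta)$.*

*Proof.* Let $C$ be a separating triangle. Delete the vertices inside $C$ and solve the remaining instance. This draws $C$ as a triangle $\Delta'$, which is a straightening of $C$.

If $C$ is crossed, then $C$ and its interior form a smaller instance with outer triangle $\Delta'$, and we solve it. If $C$ is uncrossed, then its interior is disjoint from $Y$. We then take any straight-line drawing of this part with the same embedding [6] and map it affinely onto $\Delta'$. In both cases we obtain a placement in which all inner faces are correct, and Lemma 2.2 applies. ∎

We call an inner free edge *contractible* if both of its faces are uncrossed.

**Lemma 4.2.** *Let $(T,\Delta)$ be an instance with at least five vertices, no separating triangle, and a contractible edge $pq$. Then contracting $pq$ yields an instance $(T',\Delta)$. If $(T',\Delta)$ is solvable, then so is $(T,\Delta)$.*

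*Proof.* We may assume that $q$ is an inner vertex. Let $(p,q,r)$ and $(p,s,q)$ be the two faces at $pq$, each listed counterclockwise. There is no separating triangle, so $r$ and $s$ are the only common neighbors of $p$ and $q$.

We obtain $T'$ by deleting $qr$ and $qs$ and rerouting the other edges of $q$ to $p$, in a neighborhood of $pq$ that avoids $Y$. The deleted edges are not crossing edges, since the two faces are uncrossed. Thus $(T',\Delta)$ is an instance. Its inner crossing edges correspond bijectively to those of $T$ and have the same crossing points.

Take a straightening of $T'$ with outer triangle $\Delta$. We identify vertices with their positions in it, write $\ell_v$ for their slope functions, and put $\ell_q=\ell_p$. The edges $pr$ and $ps$ leave $p$ in different directions. Hence there is a vector $d$ with

$$\det(d,\,r-p)>0\qquad\text{and}\qquad\det(s-p,\,d)>0.\tag{3}$$

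Moving $q$ away from $p$ in direction $d$ makes the two new faces correct, but it displaces the crossing points of the edges at $q$. We compensate for this by moving the other vertices as well.

Let $g_q$ be the derivative of $\ell_{p+\varepsilon d}$ with respect to $\varepsilon$ at $\varepsilon=0$. It is an affine function. Put $g_v=0$ for all other non-aligned vertices $v$. For each inner crossing edge $e$ of $T$, let

$$r_e=g_{w_e}(c_e)-g_{u_e}(c_e).$$

Apply Lemma 3.2(ii) to $T'$ with these right-hand sides, and extend the solution by $m_q=m_p$. Define

$$\ell_v^{\varepsilon}=\ell_v+\varepsilon\,(m_v+g_v).$$

By the choice of $r_e$, these functions satisfy (1) for every inner crossing edge of $T$ and every $\varepsilon$. They do not depend on $\varepsilon$ at the outer vertices. For small $\varepsilon$ they are the slope functions of points $v(\varepsilon)$ on the correct sides of $Y$. Together with the aligned vertices, these points form a placement for $T$.

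The points $v(\varepsilon)$ depend smoothly on $\varepsilon$. Every inner face of $T$ other than the two at $pq$ tends to a correct face of $T'$ as $\varepsilon\to0$, so it is correct for small $\varepsilon$. Moreover, $\ell_q^\varepsilon-\ell_p^\varepsilon=\varepsilon g_q$, and hence

$$q(\varepsilon)-p(\varepsilon)=\varepsilon d+O(\varepsilon^2).$$

By (3), the two faces at $pq$ are correct for small $\varepsilon>0$ as well. Lemma 2.2 completes the proof. ∎

For the last reduction, let $pqz$ be an uncrossed inner face in which $z$ is not aligned. Let $pqb$ be a crossed inner face, with window $J$. Then $z$ and $b$ lie on opposite sides of $Y$.

For $v\in\{p,q\}$ we define the *guard* of $zv$ as follows.

- If $v$ is aligned, the guard is the edge $zv$ itself.
- If $v$ is not aligned, $zv$ is an inner edge, and its second face $zva$ is crossed, the guard is the crossing edge $za$.
- In all other cases there is no guard.

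A guard is incident to $z$ and meets $Y$ in exactly one point. The edge $pq$ is *flippable* if $z$ is an outer vertex, or if both guards exist and meet $Y$ on opposite sides of the interior of $J$.

**Lemma 4.3.** *Let $(T,\Delta)$ be an instance with at least five vertices, no separating triangle, and a flippable edge $pq$. Then there is an instance $(T^*,\Delta)$ with the same number of vertices and fewer uncrossed inner faces such that, if $(T^*,\Delta)$ is solvable, then so is $(T,\Delta)$.*

*Proof.* The vertices $z$ and $b$ are not adjacent. Otherwise the 3-cycles $zpb$ and $zqb$, which are not separating, would both bound faces, and $T$ would be $K_4$.

We obtain $T^*$ by replacing $pq$ with an edge $zb$ that runs through the two faces at $pq$ and crosses $Y$ once, at an interior point of $J$. The new faces $zpb$ and $zqb$ are both crossed. So $(T^*,\Delta)$ is an instance with one uncrossed inner face fewer.

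Consider a straightening of $T^*$ with outer triangle $\Delta$. Since $pq$ is not a crossing edge, it is also a placement for $T$. It suffices to show that the quadrilateral $zpbq$ is strictly convex, because then the faces $pqz$ and $pqb$ are correct. Its angles at $p$ and $q$ are angles of triangles, so they are less than $\pi$.

By symmetry, assume that $z$ is left and $b$ is right. The directions from $b$ to $p$, $z$ and $q$ all point strictly to the left. Hence the angle at $b$ is less than $\pi$. If $z$ is an outer vertex, then the angle at $z$ is less than $\pi$ as well.

Otherwise, consider the two guards. Let $\theta_1$ be the angle at $z$ from the guard of $zp$ to $zb$, measured through the face $zpb$. Let $\theta_2$ be the angle from $zb$ to the guard of $zq$, measured through the face $zqb$. These angles have the same rotational sense and cover different faces at $z$, so $\theta_1+\theta_2\le2\pi$.

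The two guards and $zb$ all point strictly to the right, and $zb$ meets $Y$ strictly between the guards. Therefore either $\theta_1+\theta_2<\pi$, or both angles exceed $\pi$. The latter is impossible. The angle of the quadrilateral at $z$ is at most $\theta_1+\theta_2$, so it is less than $\pi$. ∎

### 4.2 Triangulations

We show that one of the reductions applies unless the instance is very small or all its inner faces are crossed.

**Lemma 4.4.** *An instance that has an uncrossed inner face and no contractible edge has a flippable edge.*

*Proof.* By symmetry, let $f$ be an uncrossed inner face on the left of $Y$. Since no edge is contractible, every free edge of an uncrossed inner face is either an outer edge or has a crossed inner face on its other side.

*Case 1: $f$ has no aligned vertex.* All three edges of $f$ are free. The outer cycle has at most one free edge. If $f$ contains it, write $f=pqz$ with $zp$ outer. Then $pq$ borders a crossed inner face and $z$ is an outer vertex, so $pq$ is flippable.

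Otherwise $f$ is adjacent to three different crossed inner faces. Their windows have disjoint interiors. Write $f=pqz$ such that the face across $pq$ has the middle window. The guards of $zp$ and $zq$ meet $Y$ in the other two windows, so $pq$ is flippable.

*Case 2: $f$ has an aligned vertex $v$.* Let $u_0,\dots,u_k$ be the left neighbors of $v$, in the order in which their edges leave $v$ from bottom to top. Then $k\ge1$, and the faces $vu_{i-1}u_i$ are uncrossed.

If $v$ is an outer vertex, we may assume by symmetry that it is the lower end of the window of the outer cycle. So in any case $vu_k$ borders a crossed inner face whose window $J$ has $v$ as its lower end.

Consider the edge $vu_k$, with $z=u_{k-1}$. The guard of $zv$ meets $Y$ at the lower end of $J$. Hence $vu_k$ is flippable if $u_{k-1}u_k$ is an outer edge, or if the window of the face across $u_{k-1}u_k$ lies above $v$. One of these conditions holds if $v$ is an outer vertex.

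Now let $v$ be inner. Symmetrically, $vu_0$ is flippable if $u_0u_1$ is an outer edge, or if the window of the face across $u_0u_1$ lies below $v$. Assume that none of these four conditions holds. Then the window across $u_0u_1$ lies above $v$, and the window across $u_{k-1}u_k$ lies below $v$. In particular, $k\ge2$.

Draw an arc $\gamma$ from $v$ through the face $vu_0u_1$ and the face across $u_0u_1$ to an interior point of the window of the latter. Draw an arc $\gamma'$ in the same way across $u_{k-1}u_k$. Apart from their ends, both arcs lie left of $Y$. They use four different faces, so they meet only in $v$.

The arc $\gamma'$ leaves $v$ between $\gamma$ and the upward ray of $Y$. Thus it starts inside the region enclosed by $\gamma$ and $Y$. But it ends below $v$, outside that region, which is a contradiction. ∎

The next lemma is essentially the exact result of Dujmović et al. [3] for quadrangulations. Lemma 3.2 gives a short proof.

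**Lemma 4.5.** *An instance in which all inner faces are crossed is solvable.*

*Proof.* Let $n$ be the number of vertices. The case $n=3$ is trivial, so let $n\ge4$. Then an inner vertex lies on at least three inner faces, and an outer vertex on at least two. Since all these faces are crossed, no vertex is aligned.

The $2n-5$ windows of the inner faces are separated by the crossing points of the inner crossing edges. So there are $2n-6$ such edges. This is also the number of coefficients of the slope functions of the $n-3$ inner vertices.

By Theorem 2.1 there is a straight-line drawing with outer triangle $\Delta$ in which the same edges cross $Y$ in the same order, at some points $c_e^0$. For $s\in[0,1]$ put

$$c_e(s)=(1-s)\,c_e^0+s\,c_e.$$

These points keep their order, and those of the outer edges do not move. Hence a map of the form $(x,y)\mapsto(x,h(y))$ turns $T$ into an instance $(T_s,\Delta)$ with crossing points $c_e(s)$, where $T_1=T$.

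Consider the equations (1) for the inner crossing edges of $T_s$, with the slope functions of the outer vertices given by $\Delta$. This is a square linear system, and by Lemma 3.2(ii) its matrix is invertible for every $s$. So it has a unique solution

$$\ell_v^s(t)=b_v(s)-a_v(s)\,t,$$

which is continuous in $s$.

Let $\sigma_v=-1$ for left vertices and $\sigma_v=1$ for right vertices. Let $S$ be the set of all $s\in[0,1]$ such that $\sigma_va_v(s)>0$ for every vertex $v$. The set $S$ is open in $[0,1]$, and it contains $0$.

For $s\in S$ the solution describes a placement for $T_s$, in which $v$ has $x$-coordinate $1/a_v(s)$. All inner faces are crossed, so by Lemma 2.2 this placement is a straightening of $T_s$. In particular, all vertices lie in $\Delta$. If $X$ is the largest distance of a corner of $\Delta$ from $Y$, it follows that

$$S=\{s\in[0,1]:\ \sigma_va_v(s)\ge1/X\text{ for all }v\}.$$

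Thus $S$ is also closed, and $S=[0,1]$. The solution for $s=1$ is the required straightening. ∎

**Theorem 4.6.** *Every instance is solvable.*

*Proof.* We use the induction described in Section 4.1. By Lemma 4.5 we may assume that some inner face is uncrossed. In particular, there are at least four vertices.

Suppose that there are exactly four, and let $q$ be the inner vertex. If $q$ is aligned, then there is no inner crossing edge, and we leave $q$ where it is. Otherwise assume that $q$ is left. If two outer vertices were right, all inner faces would be crossed. So exactly one outer vertex $w$ is right, and $qw$ is the only inner crossing edge. We place $q$ on the line through $w$ and $c_{qw}$, slightly left of $Y$. In both cases $q$ lies in the interior of $\Delta$, so all faces are correct and Lemma 2.2 applies.

Now suppose that there are at least five vertices. If there is a separating triangle, we apply Lemma 4.1. If there is none and some edge is contractible, we apply Lemma 4.2. Otherwise Lemma 4.4 provides a flippable edge, and we apply Lemma 4.3. In each case the induction hypothesis shows that the instance is solvable. ∎

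### 4.3 Arbitrary Graphs and Arbitrary Points

We can now answer the question of Dujmović et al.

**Theorem 4.7.** *Every proper drawing $\Gamma$ has a straightening. If the outer face of $\Gamma$ is bounded by a crossed 3-cycle, then any straightening $\Delta$ of this cycle can be prescribed as the outer triangle.*

*Proof.* The first statement follows from the second by enclosing $\Gamma$ in a large crossed triangle. For the second, let $\varphi$ be the homeomorphism from Theorem 2.1. We modify the straight-line drawing $\varphi(\Gamma)$ in three steps.

1. Delete all edges that lie on $Y$.
2. Between any two aligned vertices that are consecutive on $Y$, add a short horizontal edge, with two new endpoints, that crosses $Y$ and avoids the rest of the drawing.
3. Add straight edges until the drawing is a triangulation with outer triangle $\Delta$.

By the second step, no edge of this triangulation lies on $Y$. Let $T$ be its preimage under $\varphi$. Then $(T,\Delta)$ is an instance, and $T$ contains all vertices of $\Gamma$ and all edges of $\Gamma$ that do not lie on $Y$.

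By Theorem 4.6, some homeomorphism $\psi$ that fixes $Y$ pointwise and preserves its sides maps $T$ to a straight-line drawing with outer triangle $\Delta$. The edges of $\Gamma$ on $Y$ are segments, and $\psi$ fixes them. Hence $\psi(\Gamma)$ is the required straightening. ∎

If only the order along $Y$ is prescribed, the outer face may be any convex polygon [9]. For exact positions the restriction to triangles is necessary.

**Proposition 4.8.** *There is a proper drawing whose outer face is a straight convex quadrilateral and which has no straightening with the same outer quadrilateral.*

*Proof.* Take the quadrilateral with corners $(-2,0)$, $(1,-2)$, $(2,0)$ and $(1,2)$, and join a vertex $h=(-1,0)$ to all four. Three of the edges at $h$ cross $Y$, at $-1$, $0$ and $1$. Bend the middle one so that it crosses at $1/2$ instead.

In a straightening with the same outer quadrilateral, the other two crossing edges at $h$ force $h=(-1,0)$. Then the middle edge crosses $Y$ at $0$, a contradiction. ∎

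Dujmović et al. [3] move collinear vertices to arbitrary points by perturbing them and then stretching the drawing. With exact crossing points and Lemma 3.2, the same idea applies to edges.

**Theorem 4.9.** *Let $r_1,\dots,r_k$ be the aligned vertices and crossing edges of a proper drawing, in their order along $Y$. Let $p_1,\dots,p_k$ be points of the plane with strictly increasing $y$-coordinates. Then the graph has a straight-line drawing with the same embedding in which every vertex $r_i$ is placed at $p_i$ and every edge $r_i$ contains $p_i$ in its interior.*

*Proof.* Write $p_i=(x_i,y_i)$. After applying a map $(x,y)\mapsto(x,h(y))$, we may assume that $r_i$ meets $Y$ at $y_i$. Let $\Gamma_0$ be a straightening, which exists by Theorem 4.7.

For a small parameter $\delta$, move every aligned vertex $r_i$ to $(\delta x_i,y_i)$. For every crossing edge $r_i=uw$, consider the equation

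$$\frac{y(u)-y_i}{x(u)-\delta x_i}-\frac{y(w)-y_i}{x(w)-\delta x_i}=0.$$

Near $\Gamma_0$, it says that $(\delta x_i,y_i)$ lies in the interior of the segment $uw$.

We use the slope functions of the non-aligned vertices as variables. The left-hand sides are smooth near $\Gamma_0$ and $\delta=0$. For $\delta=0$ they equal $\ell_u(y_i)-\ell_w(y_i)$. These linear functions vanish at $\Gamma_0$, and they are independent by Lemma 3.2(i). By the implicit function theorem, the equations have solutions for small $\delta$ that tend to $\Gamma_0$ as $\delta\to0$.

For sufficiently small $\delta>0$, such a solution is a planar drawing with the embedding of $\Gamma_0$. Multiplying all $x$-coordinates by $1/\delta$ gives the required drawing. ∎

**Corollary 4.10.** *Let $G$ be an $n$-vertex triangulation whose dual has a cycle of length $k$. For every set of $k$ points in the plane, $G$ has a planar straight-line drawing in which these points lie in the interiors of $k$ different edges. In particular, this holds for some $k=\Omega(n^{0.8})$.*

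*Proof.* Choose a face on the dual cycle as the outer face, and open the cycle in this face to a curve with both ends at infinity. A homeomorphism that takes this curve to $Y$ yields a proper drawing with $k$ crossing edges. Rotate the point set so that its $y$-coordinates are distinct, apply Theorem 4.9, and rotate back.

For $n\ge4$ the dual of $G$ is a 3-connected cubic graph with $2n-4$ vertices. Liu, Yu and Zhang [8] show that every 3-connected cubic graph with $N$ vertices has a cycle of length $\Omega(N^{0.8})$. ∎

## 5 Conclusion

We have shown that every proper drawing can be straightened without moving any point of the line. This settles the problem of Dujmović et al. on prescribed crossing points. A triangular outer face can be prescribed at the same time, and the vertices and edges met by the line can be made to pass through arbitrary points.

Our proof undoes contractions by small displacements and gives no useful bound on the precision of the coordinates. It also produces a single straightening and says little about the set of all of them. This leaves the following questions.

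1) Given rational positions on $Y$, can a straightening be computed in polynomial time, with coordinates of polynomial bit length?

2) Is the space of straightenings of an instance contractible? In particular, can any two of them be morphed into each other while all points on $Y$ stay fixed?

3) Which proper drawings of 3-connected graphs have a straightening with convex faces? Tutte's method [12] and its extension by Floater [7] give convex faces, but do not control the crossing points.
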